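\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Spectral multipliers for Grushin operators]
{Mehler's formula and a short proof of sharp spectral multiplier and Bochner--Riesz theorems for Grushin operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the spectral multiplier and Bochner--Riesz theorems of Chen and Ouhabaz for Grushin operators from Mehler's formula and Littlewood--Paley theory, with no Fourier restriction theorem and no estimate for Hermite functions. The proof gives the topological dimension in all cases, in a range of $p$ that does not depend on the dimension of the second variable.
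\end{abstract}

\maketitle

\section{Introduction}

Let $d_1\ge2$, $d_2\ge1$ and $d=d_1+d_2$. Write points of $\R^d=\R^{d_1}\times\R^{d_2}$ as $x=(x',x'')$. The Grushin operator
\[
L=-\Delta_{x'}-|x'|^2\Delta_{x''},
\]
defined through its quadratic form, is non-negative and self-adjoint on $L^2(\R^d)$. Every bounded Borel function $F$ therefore gives a bounded operator $F(L)$ on $L^2$. The problem is to find how much smoothness of $F$ makes $F(L)$ bounded on a given $L^p$, the model case being the Bochner--Riesz means $(1-tL)_+^\delta$. Smoothness is measured by
\[
\|F\|_{(s)}:=\sup_{t>0}\|\eta\,F(t\,\cdot)\|_{W_2^s},
\]
where $W_2^s$ is the $L^2$ Sobolev space on $\R$ and $0\ne\eta\in C_c^\infty(0,\infty)$. Different choices of $\eta$ give equivalent norms.

For $p=1$, Martini and Sikora \cite{MS} obtained the threshold $D/2$, where $D=\max\{d_1+d_2,2d_2\}$, and Martini and M\"uller \cite{MM} lowered it to $d/2$. Chen and Ouhabaz \cite{CO} treated the range
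\begin{equation}\label{oldrange}
1\le p\le\min\Big\{\frac{2d_1}{d_1+2},\frac{2d_2+2}{d_2+3}\Big\},
\end{equation}
which would be empty for $d_1=1$. Their conditions are $s>D(1/p-1/2)$ for multipliers and $\delta>D(1/p-1/2)-1/2$ for Bochner--Riesz means. Niedorf \cite{N} proved their conjecture that $D$ may be replaced by $d$. Singh \cite{Si} has recently proved square function and maximal estimates in the range dual to \eqref{oldrange}.

The proofs in \cite{CO} and \cite{N} both combine the Koch--Tataru bounds for Hermite projections \cite{KT} in $x'$ with the Stein--Tomas theorem in $x''$. Both localize to sub-Riemannian balls by finite propagation speed, and both need pointwise bounds for Hermite functions when the ball is far from $\{x'=0\}$. Finally, they pass from compactly supported to general multipliers by Calder\'on--Zygmund type theorems taken from \cite{SYY} and \cite{COSY}.

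The proof given here for $p>1$ uses none of these tools. Let $\Psi_\kappa$ localize the frequency dual to $x''$ to size $\kappa$. For $F$ supported in $[1/4,1/2]$, $1/d_1\le\theta\le1/2$ and $s>d\theta$, we show that
\begin{equation}\label{key}
\|w\,F(tL)\Psi_\kappa f\|_2\le C\|F\|_{W_2^s}\,\|(M_\theta w)f\|_2
\end{equation}
uniformly in $t$ and $\kappa$, where $M_\theta$ is a power of the strong maximal operator. Littlewood--Paley theory then sums over $t$ and $\kappa$ at once. Inequality \eqref{key} comes from two computations with Mehler's formula. The first shows that, for times up to $R$, the kernel at frequency $\kappa$ lives on a Euclidean box with sides $\ell=\min\{R,1/\kappa\}$ in $x'$ and $R/\kappa$ in $x''$, wherever the box is placed. The second is a crude restriction type estimate, in which the periodicity of the harmonic oscillator costs a factor $(R/\ell)^{1/2}$. This loss is harmless, because a box with side $\ell$ instead of $R$ gains $(\ell/R)^{d_1\theta}$ in H\"older's inequality.

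\begin{theorem}\label{thmM}
Let $1\le p\le 2d_1/(d_1+2)$ and $s>d(1/p-1/2)$. Then every bounded Borel function $F$ with $\|F\|_{(s)}<\infty$ satisfies
\begin{align*}
\|F(L)\|_{L^p\to L^p}&\le C_{p,s}\|F\|_{(s)}\qquad\text{if }p>1,\\
\|F(L)\|_{L^1\to L^{1,\infty}}&\le C_{s}\|F\|_{(s)}\qquad\ \ \text{if }p=1.
\end{align*}
\end{theorem}

The Bochner--Riesz means are of strong type also at $p=1$.

\begin{theorem}\label{thmBR}
Let $1\le p\le 2d_1/(d_1+2)$ and $\delta>d(1/p-1/2)-1/2$. Then
\[
\sup_{t\ge0}\|(1-tL)_+^\delta\|_{L^p\to L^p}<\infty .
\]
\end{theorem}

Since $d\le D$, these statements contain Theorems 1.1 and 1.2 of \cite{CO}, with one necessary correction. In the arXiv version of \cite{CO}, Theorem 1.1 asserts strong type also for $p=1$, and this fails for imaginary powers (Remark \ref{remL1}). Our statements also contain the two main theorems of \cite{N}. The removal of the condition $p\le(2d_2+2)/(d_2+3)$ appears to be new; for $d_2=1$ that condition leaves only $p=1$. The threshold $d(1/p-1/2)$ cannot be lowered \cite{MMN}. On the Heisenberg groups, a range of $p$ governed by the first layer was recently obtained by M\"uller, Niedorf, Seeger and Stovall \cite{MNSS}, using Fourier integral operators.

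Several ideas below are borrowed. Localizing and then using an $L^2$ restriction bound is the method of Fefferman and Stein \cite{F}. Its weighted form goes back to Christ \cite{Ch} (see also Seeger \cite{Se}), and weighted $L^2$ estimates for Grushin square functions are used in \cite{Si}. The truncation $\Psi_\kappa$, and the better localization in $x''$ that it brings, come from \cite{MM,N}. The view of $F(L)$ as an operator-valued Fourier multiplier in $x''$ appears in \cite{JST}. Restriction type estimates are derived from dispersive ones in \cite{COSY}. Expanding a multiplier in complex time heat operators is standard \cite{DOS}, and frequency derivatives of Mehler kernels are used on two-step groups in, for example, \cite{Y}. What is added here is the balance of loss and gain described above, together with the simultaneous summation in $t$ and $\kappa$, which makes the geometry unnecessary for $p>1$.

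We write $\|\cdot\|_{p\to q}$ for the operator norm from $L^p$ to $L^q$. Constants $c,C>0$ may depend on the dimensions, the exponents and fixed cut-off functions, but never on $R$, $\kappa$ or $t$.

\section{Mehler's formula and kernel estimates}\label{secK}

Let $f^\xi(x')=\int f(x',x'')e^{-i\xi\cdot x''}dx''$, and let $H_\omega=-\Delta+\omega^2|x'|^2$ on $\R^{d_1}$ for $\omega>0$. The partial Fourier transform decomposes $L$ (see \cite[Proposition 5]{MS}):
\begin{equation}\label{fibre}
(F(L)f)^\xi=F(H_{|\xi|})f^\xi\qquad\text{for a.e. }\xi\in\R^{d_2}.
\end{equation}
The spectrum of $H_\omega$ is $\{(2k+d_1)\omega:k=0,1,\dots\}$. Thus $F(L)$ does not change if $F$ is modified on a null set, and we may take our multipliers continuous on $(0,\infty)$. For $\re z>0$ the kernel of $e^{-zH_\omega}$ is given by Mehler's formula (see \cite{Th})
\begin{multline}\label{mehler}
h_z(\omega;u,v)=\Big(\frac{\omega}{2\pi\sinh 2z\omega}\Big)^{d_1/2}\\
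\times\exp\Big(-\frac\omega4\coth(z\omega)|u-v|^2-\frac\omega4\tanh(z\omega)|u+v|^2\Big).
\end{multline}
We shall use the identity $|\sinh(\alpha+i\beta)|^2=\sinh^2\alpha+\sin^2\beta$.

Fix a smooth $\psi\ge0$ supported in $[1/4,1]$ such that $\sum_{j\in\Z}\psi(2^{-j}\lambda)^3=1$ for $\lambda>0$. Define $\Psi_\kappa$ by $(\Psi_\kappa f)^\xi=\psi(|\xi|/\kappa)f^\xi$. On the line we normalize the Fourier transform by $G(\lambda)=\int\widehat G(\tau)e^{-i\tau\lambda}d\tau$. Let $\B_R$ be the set of $G\in L^2(\R)$ with $\widehat G$ supported in $[-R,R]$. For such $G$,
\begin{equation}\label{subord}
G(L)e^{-L}=\int_{-R}^R\widehat G(\tau)e^{-(1+i\tau)L}d\tau,
\qquad\|\widehat G\|_1\le R^{1/2}\|G\|_2 .
\end{equation}
In Sections \ref{secK}--\ref{secW} we write, for $R\ge1$, $G\in\B_R$ and $0<\kappa\le1$,
\begin{equation}\label{defT}
T=G(L)e^{-L}\Psi_\kappa,\qquad \ell=\min\{R,1/\kappa\}.
\end{equation}

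\begin{lemma}\label{lemK}
For every $N\ge0$ the kernel of $T$ satisfies
\[
|K_T(x,y)|\le C_N\,\kappa^{d_2}R^{1/2}\|G\|_2
\Big(1+\frac{|x'-y'|}{\ell}+\frac{|x''-y''|}{R/\kappa}\Big)^{-N}.
\]
\end{lemma}

\begin{proof}
Let $z=1+i\tau$ with $|\tau|\le R$, and let $\kappa/4\le\omega\le\kappa$. We replace $\omega$ in \eqref{mehler} by a complex number $\zeta$ in the disc $|\zeta-\omega|\le\omega/(20R)$. Put $z\zeta=\alpha+i\beta$. Since $|z\zeta-z\omega|\le\omega/10$, we have $\omega/2\le\alpha\le2\omega$ and $|\beta|\le2R\omega$. Hence $h_z(\zeta;u,v)$ is holomorphic on the disc, $|\zeta/\sinh2z\zeta|\le2$, and
\[
|\sinh z\zeta|^2\le C\omega^2+\min\{1,4R^2\omega^2\}\le C\omega^2\ell^2 .
\]
Next,
\[
\tanh z\zeta=\frac{\sinh2\alpha+i\sin2\beta}{2|\cosh z\zeta|^2},\qquad
\coth z\zeta=\frac{\sinh2\alpha-i\sin2\beta}{2|\sinh z\zeta|^2},
\]
and
\[
\re\big[\zeta(\sinh2\alpha\pm i\sin2\beta)\big]
\ge2\alpha\re\zeta-2|\beta|\,|\im\zeta|\ge\frac{\omega^2}2-\frac{\omega^2}5 .
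\]
Therefore $\re(\zeta\tanh z\zeta)\ge0$ and $\re(\zeta\coth z\zeta)\ge c\ell^{-2}$. It follows that $|h_z(\zeta;u,v)|\le Ce^{-c|u-v|^2/\ell^2}$ on the disc, and Cauchy's inequalities give
\begin{equation}\label{cauchy}
|\partial_\omega^nh_z(\omega;u,v)|\le C_n(R/\kappa)^ne^{-c|u-v|^2/\ell^2},\qquad n=0,1,\dots
\end{equation}
By \eqref{fibre} and \eqref{subord},
\[
K_T(x,y)=\int_{-R}^R\widehat G(\tau)\int_{\R^{d_2}}e^{i\xi\cdot(x''-y'')}
\psi(|\xi|/\kappa)\,h_{1+i\tau}(|\xi|;x',y')\,\frac{d\xi}{(2\pi)^{d_2}}\,d\tau .
\]
The amplitude is supported in a set of measure at most $C\kappa^{d_2}$, and its $\xi$-derivatives of order $n$ obey the bound in \eqref{cauchy}. Integration by parts in $\xi$ proves the lemma.
\end{proof}

\section{A restriction type estimate}\label{secR}

From now on
\begin{equation}\label{theta}
\frac1{d_1}\le\theta\le\frac12,\qquad\frac1q=\frac12-\theta .
\end{equation}

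\begin{lemma}\label{lemR}
The operator \eqref{defT} satisfies
\[
\|T\|_{2\to q}\le C\kappa^{d_2\theta}\Big(\frac R\ell\log2R\Big)^{1/2}\|G\|_2 .
\]
\end{lemma}

\begin{proof}
Let $0<\omega\le\kappa$ and $m(\tau)=\omega/(\omega+|\sin2\omega\tau|)$. The operator $e^{-(2+i\tau)H_\omega}$ is a contraction on $L^2$, and by \eqref{mehler} its kernel is bounded by $m(\tau)^{d_1/2}$. Since $m\le1$ and $d_1\theta\ge1$, the Riesz--Thorin theorem gives
\[
\|e^{-(2+i\tau)H_\omega}\|_{q'\to q}\le m(\tau)^{d_1\theta}\le m(\tau).
\]
Put $T_\omega=G(H_\omega)e^{-H_\omega}$, so that $T_\omega T_\omega^*=|G|^2(H_\omega)e^{-2H_\omega}$. The Fourier transform of $|G|^2$ is supported in $[-2R,2R]$ and bounded by $\|G\|_2^2$. Hence
\[
\|T_\omega\|_{2\to q}^2=\|T_\omega T_\omega^*\|_{q'\to q}\le\|G\|_2^2\int_{-2R}^{2R}m(\tau)\,d\tau .
\]
The function $m$ has period $\pi/(2\omega)$, and $m(\tau)\le(1+|\tau|)^{-1}$ for $|\tau|\le\pi/(4\omega)$. So the last integral is at most $C(1+R\omega)\log2R$, and $1+R\omega\le2R/\ell$.

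The Fourier transform of $Tf(x',\cdot)$ is supported in $\{|\xi|\le\kappa\}$. Bernstein's inequality and Plancherel's theorem in $x''$, followed by Minkowski's inequality ($q\ge2$), give
\begin{align*}
\|Tf\|_q&\le C\kappa^{d_2\theta}\Big\|\Big(\int|(Tf)^\xi|^2d\xi\Big)^{1/2}\Big\|_{L^q(\R^{d_1})}
\le C\kappa^{d_2\theta}\Big(\int\|(Tf)^\xi\|_q^2\,d\xi\Big)^{1/2}\\
&\le C\kappa^{d_2\theta}\sup_{0<\omega\le\kappa}\|T_\omega\|_{2\to q}\,\|f\|_2 .\qedhere
\end{align*}
\end{proof}

\section{Weighted estimates for compactly supported multipliers}\label{secW}

By a box we mean a product of $d$ bounded intervals. For $0\le w\in L^{1/\theta}_{\rm loc}(\R^d)$ set
\[
M_\theta w(x)=\sup_{I\ni x}\Big(\frac1{|I|}\int_Iw^{1/\theta}\Big)^\theta,
\]
where $I$ runs over all boxes. Applying the one-dimensional Hardy--Littlewood theorem in each coordinate shows that $M_\theta$ is bounded on $L^r$ for $r>1/\theta$.

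Suppose that $F\in W_2^s$ is supported in $[-1,1]$, with $s>1/2$. Cut the Fourier transform of $e^\lambda F(\lambda)$ into the pieces $|\tau|\le1$ and $R/2<|\tau|\le R$, $R=2,4,\dots$. This gives
\begin{equation}\label{dec}
e^\lambda F(\lambda)=\sum_{R=1,2,4,\dots}G_R(\lambda),\qquad
G_R\in\B_R,\quad\|G_R\|_2\le CR^{-s}\|F\|_{W_2^s},
\end{equation}
and the series converges uniformly.

\begin{theorem}\label{thmW}
Let $\theta$ be as in \eqref{theta}, let $s>d\theta$, and let $F\in W_2^s$ be supported in $[1/4,1/2]$. Then for all $t,\kappa>0$, all $w$ as above and all $f\in L^2$,
\[
\|w\,F(tL)\Psi_\kappa f\|_2\le C\|F\|_{W_2^s}\,\|(M_\theta w)f\|_2 .
\]
\end{theorem}

\begin{proof}
The dilations $x\mapsto(rx',r^2x'')$ commute with $M_\theta$ and multiply both $L$ and $|\xi|$ by $r^2$, so we may take $t=1$. Since $H_\omega\ge2\omega$, we have $F(L)\Psi_\kappa=0$ for $\kappa>1$. Fix $\sigma$ with $d\theta<\sigma<s$. By \eqref{dec} it suffices to prove that
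\begin{equation}\label{goal}
\|w\,Tf\|_2\le CR^\sigma\|(M_\theta w)f\|_2
\end{equation}
for $T$ as in \eqref{defT} with $\|G\|_2=1$.

Tile $\R^d$ by the images $I_\mu$ of the unit cubes $\mu+[0,1)^d$, $\mu\in\Z^d$, under the map $x\mapsto(\ell x',R\kappa^{-1}x'')$. These boxes have volume $V=\ell^{d_1}(R/\kappa)^{d_2}$. Let $P_\mu$ be multiplication by the indicator function of $I_\mu$, and put
\[
a_{\mu\nu}=V^\theta\|P_\mu TP_\nu\|_{2\to q},\qquad\langle\mu\rangle=1+|\mu| .
\]
Since $\ell\le R$ and $d_1\theta\ge1/2$, Lemma \ref{lemR} gives
\[
a_{\mu\nu}\le C\ell^{d_1\theta-1/2}R^{d_2\theta+1/2}(\log2R)^{1/2}\le CR^{d\theta}(\log2R)^{1/2}.
\]
Since $\theta+1/q+1/2=1$, Lemma \ref{lemK} gives
\[
a_{\mu\nu}\le V\sup_{I_\mu\times I_\nu}|K_T|\le C_NR^{d+1/2}\langle\mu-\nu\rangle^{-N}.
\]
Take the geometric mean of these bounds with weights $1-\varepsilon$ and $\varepsilon$, where $\varepsilon$ is small and $N=(2d+1)/\varepsilon$. We get
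\[
a_{\mu\nu}\le CR^\sigma\langle\mu-\nu\rangle^{-2d-1}.
\]
The set $I_\mu\cup I_\nu$ lies in a box of volume at most $\langle\mu-\nu\rangle^dV$. Thus
\[
V^{-\theta}\|P_\mu w\|_{1/\theta}\le\langle\mu-\nu\rangle^dM_\theta w(y)\qquad\text{for all }y\in I_\nu .
\]
By H\"older's inequality,
\begin{align*}
\|P_\mu(w\,Tf)\|_2&\le\sum_\nu V^{-\theta}\|P_\mu w\|_{1/\theta}\,a_{\mu\nu}\|P_\nu f\|_2\\
&\le CR^\sigma\sum_\nu\langle\mu-\nu\rangle^{-d-1}\|(M_\theta w)P_\nu f\|_2 .
\end{align*}
Young's inequality on $\ell^2(\Z^d)$ now gives \eqref{goal}.
\end{proof}

\section{Proofs of Theorems \ref{thmM} and \ref{thmBR}}

\subsection{The case $p>1$}
We recall two classical inequalities, both valid for $1<r<\infty$. Let $\phi(\lambda)=\lambda e^{-\lambda}$. As $L$ comes from a Dirichlet form, the operators $e^{-tL}$ are self-adjoint, positivity preserving and contractive on every Lebesgue space. Every such semigroup satisfies
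\[
\Big\|\Big(\int_0^\infty|\phi(tL)f|^2\frac{dt}t\Big)^{1/2}\Big\|_r\le C_r\|f\|_r ;
\]
see \cite[Chapter IV]{St1}, and \cite{Co,Me} for the version that does not assume $e^{-tL}1=1$. The Euclidean Littlewood--Paley inequality in $x''$, for functions $u$ with values in a separable Hilbert space $\mathcal H$, reads
\[
\Big\|\Big(\sum_{j\in\Z}\|\Psi_{2^j}u\|_{\mathcal H}^2\Big)^{1/2}\Big\|_r\le C_r\|u\|_{L^r(\R^d;\mathcal H)} ;
\]
see \cite[Chapters II and IV]{St2}. Put $f_{t,j}=\Psi_{2^j}\phi(tL)f$. With $\mathcal H=L^2(dt/t)$ the two inequalities combine to
\begin{equation}\label{LP}
\|Sf\|_r\le C_r\|f\|_r,\qquad Sf:=\Big(\sum_j\int_0^\infty|f_{t,j}|^2\frac{dt}t\Big)^{1/2}.
\end{equation}

\begin{proposition}\label{propP}
Let $1/d_1\le\theta\le1/2$, $s>d\theta$ and $0<1/p-1/2<\theta$. Then $\|F(L)\|_{p\to p}\le C\|F\|_{(s)}$.
\end{proposition}

\begin{proof}
Assume $\|F\|_{(s)}=1$. Choose $\chi\in C_c^\infty(1/4,1/2)$ with $\int\chi(t)\phi(t)^2dt/t=1$, and set $F_t(\lambda)=\chi(\lambda)F(\lambda/t)$. Then $\|F_t\|_{W_2^s}\le C$, and $F(\lambda)=\int_0^\infty F_t(t\lambda)\phi(t\lambda)^2dt/t$ for $\lambda>0$. Since $\sum_j\Psi_{2^j}^3=I$, we have for $f\in L^2\cap L^{p'}$ and $g\in L^2\cap L^p$
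\[
|\langle F(L)f,g\rangle|
=\Big|\sum_j\int_0^\infty\langle F_t(tL)\Psi_{2^j}f_{t,j},g_{t,j}\rangle\frac{dt}t\Big|
\le\|U\|_{p'}\|Sg\|_p,
\]
where
\[
U=\Big(\sum_j\int_0^\infty|F_t(tL)\Psi_{2^j}f_{t,j}|^2\frac{dt}t\Big)^{1/2}.
\]
Let $1/r=1/p-1/2=1/2-1/p'$, so that $r>1/\theta$. For $w\ge0$ with $\|w\|_r=1$, Theorem \ref{thmW} applied to each $f_{t,j}$ yields
\[
\|wU\|_2\le C\|(M_\theta w)Sf\|_2\le C\|M_\theta w\|_r\|Sf\|_{p'}\le C\|Sf\|_{p'} .
\]
The supremum of the left side over such $w$ is $\|U\|_{p'}$. By \eqref{LP}, $F(L)$ is bounded on $L^{p'}$. The same holds for its adjoint $\overline F(L)$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmM} and \ref{thmBR} for $p>1$]
The assumption on $p$ says that $1/d_1\le1/p-1/2<1/2$. Proposition \ref{propP}, with $\theta$ slightly larger than $1/p-1/2$, gives Theorem \ref{thmM}. For $s<\delta+1/2$ the norm $\|(1-t\,\cdot)_+^\delta\|_{(s)}$ is finite and independent of $t>0$, so Theorem \ref{thmBR} follows.
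\end{proof}

\subsection{The case $p=1$}
This endpoint follows from Proposition \ref{propP} by letting $p$ tend to $1$. (For a similar equality of thresholds on two-step groups, see \cite{Y}.) Only here do we need the control distance $\rho$ of $L$, which is homogeneous of degree one under $x\mapsto(rx',r^2x'')$. Let $B(y,r)$ denote its balls, let $k_z$ be the kernel of $e^{-zL}$, and let $Q=d_1+2d_2$. By \cite[Proposition 5.1 and Corollary 6.6]{RS}, for $\lambda\ge1$ and $r,t>0$,
\[
|B(y,\lambda r)|\le C\lambda^Q|B(y,r)|,\qquad
|k_t(x,y)|\le C|B(y,\sqrt t)|^{-1}e^{-c\rho(x,y)^2/t}.
\]
We use two general consequences of these bounds. The first is \cite[Lemma 4.1]{DOS}: for $N\ge0$ and $\tau\in\R$,
\begin{equation}\label{complex}
\int|k_{1+i\tau}(x,y)|^2(1+\rho(x,y))^Ndx\le C_N(1+|\tau|)^N|B(y,1)|^{-1}.
\end{equation}
The second is the criterion of Duong and McIntosh \cite[Theorem 1]{DM}:
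\begin{equation}\label{DM}
\|F(L)\|_{L^1\to L^{1,\infty}}\le C\|F(L)\|_{2\to2}
+C\sup_{r,y}\int_{\rho(x,y)\ge r}|K_{F(L)(I-e^{-r^2L})}(x,y)|\,dx .
\end{equation}

\begin{lemma}\label{lemOne}
Let $s>d/2$. There is $\varepsilon>0$ such that, for all $F\in W_2^s$ supported in $[-1,1]$, all $t>0$ and all $y$,
\[
\int|K_{F(tL)}(x,y)|\big(1+t^{-1/2}\rho(x,y)\big)^\varepsilon dx\le C\|F\|_{W_2^s}.
\]
\end{lemma}

\begin{proof}
By homogeneity take $t=1$. Fix $y$ and $d/2<\sigma<s$, and write $\rho=\rho(\cdot,y)$ and $v=|B(y,1)|$. Let $G\in\B_R$ with $\|G\|_2=1$, and let
\[
K=K_{G(L)e^{-L}}(\cdot,y)=G(L)e^{-L/2}k_{1/2}(\cdot,y).
\]
We have $\|G(\lambda)e^{-\lambda/2}\|_{(\sigma)}\le CR^\sigma$. Indeed, multiplication by $\eta(\lambda)e^{-a\lambda/2}$ has norm at most $Ce^{-ca}$ on $W_2^\sigma$, and $\|G(a\,\cdot)\|_{W_2^\sigma}\le Ca^{\sigma-1/2}R^\sigma$ if $aR\ge1$. If $0<aR<1$, then $G(a\,\cdot)$ and all its derivatives are bounded by $R^{1/2}$. Proposition \ref{propP} with $\theta=1/2$ therefore gives, for $1<p<2$,
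\[
\|K\|_p\le C_pR^\sigma\|k_{1/2}(\cdot,y)\|_p\le C_pR^\sigma v^{-1/p'}.
\]
Doubling implies $\int(1+\rho)^{-Q-1}\le Cv$. So \eqref{subord}, the Cauchy--Schwarz inequality and \eqref{complex} with $N=Q+5$ give
\[
\int|K|(1+\rho)^2\le CR^A,\qquad A:=Q/2+3 .
\]
Use the first bound and H\"older's inequality on $B(y,R^A)$, whose measure is at most $CR^{AQ}v$, and use the second bound on its complement. For $0<\varepsilon\le1$ we obtain
\[
\int|K|(1+\rho)^\varepsilon\le C_pR^{\sigma+A\varepsilon+AQ/p'}+C .
\]
The exponent is less than $s$ when $\varepsilon$ and $p-1$ are small. Summing over the decomposition \eqref{dec} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmM} and \ref{thmBR} for $p=1$]
For Theorem \ref{thmBR}, apply Lemma \ref{lemOne} with $d/2<s<\delta+1/2$ to $(1-\lambda)_+^\delta$, cut off smoothly on the negative half-line.

For Theorem \ref{thmM}, write $F(L)(I-e^{-r^2L})=\sum_{j\in\Z}F_j(2^{-j}L)$, where
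\[
F_j(\lambda)=\psi(\lambda)^3F(2^j\lambda)(1-e^{-2^jr^2\lambda}),\qquad
\|F_j\|_{W_2^s}\le C\min\{1,2^jr^2\}\|F\|_{(s)} .
\]
By Lemma \ref{lemOne}, the integral in \eqref{DM} is at most
\[
C\|F\|_{(s)}\sum_j\min\{1,2^jr^2\}(1+2^{j/2}r)^{-\varepsilon}\le C\|F\|_{(s)} .
\]
Finally, $\|F(L)\|_{2\to2}\le C\|F\|_{(s)}$ by Sobolev embedding.
\end{proof}

\begin{remark}\label{remL1}
Weak type cannot be replaced by strong type in Theorem \ref{thmM}. The function $F(\lambda)=\lambda^i$ has $\|F\|_{(s)}<\infty$ for every $s$. Let $f(x)=f_1(x')f_2(x'')$, where $f_1,f_2\in C_c^\infty$ have integral one, and suppose that $L^if\in L^1$. By \eqref{fibre}, $H_\omega^if_1$ is then bounded in $L^1(\R^{d_1})$ along a sequence $\omega\to0$. Now $H_\omega\to-\Delta$ in the strong resolvent sense, and $0$ is not an eigenvalue of $-\Delta$, so $H_\omega^if_1\to(-\Delta)^if_1$ in $L^2$. Fatou's lemma gives $(-\Delta)^if_1\in L^1$. This is impossible, since the Fourier transform of that function has no limit at the origin.
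\end{remark}

\begin{thebibliography}{99}

\bibitem{CO} P. Chen and E. M. Ouhabaz, Weighted restriction type estimates for Grushin operators and application to spectral multipliers and Bochner--Riesz summability, \emph{Math. Z.} 282 (2016), 663--678; arXiv:1406.4025.

\bibitem{COSY} P. Chen, E. M. Ouhabaz, A. Sikora and L. Yan, Restriction estimates, sharp spectral multipliers and endpoint estimates for Bochner--Riesz means, \emph{J. Anal. Math.} 129 (2016), 219--283.

\bibitem{Ch} M. Christ, On almost everywhere convergence of Bochner--Riesz means in higher dimensions, \emph{Proc. Amer. Math. Soc.} 95 (1985), 16--20.

\bibitem{Co} M. Cowling, Harmonic analysis on semigroups, \emph{Ann. of Math.} 117 (1983), 267--283.

\bibitem{DM} X. T. Duong and A. McIntosh, Singular integral operators with non-smooth kernels on irregular domains, \emph{Rev. Mat. Iberoam.} 15 (1999), 233--265.

\bibitem{DOS} X. T. Duong, E. M. Ouhabaz and A. Sikora, Plancherel-type estimates and sharp spectral multipliers, \emph{J. Funct. Anal.} 196 (2002), 443--485.

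\bibitem{F} C. Fefferman, A note on spherical summation multipliers, \emph{Israel J. Math.} 15 (1973), 44--52.

\bibitem{JST} K. Jotsaroop, P. K. Sanjay and S. Thangavelu, Riesz transforms and multipliers for the Grushin operator, \emph{J. Anal. Math.} 119 (2013), 255--273.

\bibitem{KT} H. Koch and D. Tataru, $L^p$ eigenfunction bounds for the Hermite operator, \emph{Duke Math. J.} 128 (2005), 369--392.

\bibitem{MM} A. Martini and D. M\"uller, A sharp multiplier theorem for Grushin operators in arbitrary dimensions, \emph{Rev. Mat. Iberoam.} 30 (2014), 1265--1280.

\bibitem{MMN} A. Martini, D. M\"uller and S. Nicolussi Golo, Spectral multipliers and wave equation for sub-Laplacians: lower regularity bounds of Euclidean type, \emph{J. Eur. Math. Soc.} 25 (2023), 785--843.

\bibitem{MS} A. Martini and A. Sikora, Weighted Plancherel estimates and sharp spectral multipliers for the Grushin operators, \emph{Math. Res. Lett.} 19 (2012), 1075--1088.

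\bibitem{Me} S. Meda, On the Littlewood--Paley--Stein $g$-function, \emph{Trans. Amer. Math. Soc.} 347 (1995), 2201--2212.

\bibitem{MNSS} D. M\"uller, L. Niedorf, A. Seeger and B. Stovall, Bochner--Riesz means on the Heisenberg group, arXiv:2607.02189.

\bibitem{N} L. Niedorf, A $p$-specific spectral multiplier theorem with sharp regularity bound for Grushin operators, \emph{Math. Z.} 301 (2022), 4153--4173.

\bibitem{RS} D. W. Robinson and A. Sikora, Analysis of degenerate elliptic operators of Gru\v{s}in type, \emph{Math. Z.} 260 (2008), 475--508.

\bibitem{Se} A. Seeger, On quasiradial Fourier multipliers and their maximal functions, \emph{J. Reine Angew. Math.} 370 (1986), 61--73.

\bibitem{SYY} A. Sikora, L. Yan and X. Yao, Sharp spectral multipliers for operators satisfying generalized Gaussian estimates, \emph{J. Funct. Anal.} 266 (2014), 368--409.

\bibitem{Si} J. Singh, On Bochner--Riesz means for the Grushin operator and applications, arXiv:2612.43647.

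\bibitem{St1} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton University Press, 1970.

\bibitem{St2} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Th} S. Thangavelu, \emph{Lectures on Hermite and Laguerre Expansions}, Princeton University Press, 1993.

\bibitem{Y} Z. Yang, Sharp spectral multiplier thresholds on two-step stratified Lie groups, arXiv:2612.37612.

\end{thebibliography}

\end{document}
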